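\documentclass[12pt,oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}
\title{Topology and local geometry of diffusion-limited aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diffusion-limited aggregation, pattern theorem, holes, Betti numbers, stochastic topology}

\begin{abstract}
Diffusion-limited aggregation (DLA) grows a cluster in $\Z^d$ by releasing random walks from infinity and freezing each one where it first touches the cluster. Eberz-Wagner showed in 1999 that the number of holes in the planar cluster tends to infinity, leaving open its order of growth. We prove that in every dimension $d\ge2$ the number of holes is linear in the number of particles, as is each of the Betti numbers $\beta_1,\dots,\beta_{d-1}$. This follows from a pattern theorem: every finite shape that DLA can grow in a half-space occurs a linear number of times. We also show that the infinite cluster has upper density strictly less than one, and that its mean density is $O(1/d)$.
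\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine how much topology is produced by diffusion-limited aggregation (DLA). The model was introduced by Witten and Sander \cite{WS}, and has since been used to describe electrodeposition, dielectric breakdown and dendritic growth. It starts from one particle at the origin of $\Z^d$. Further particles come in from infinity one at a time. Each performs a simple random walk until it is adjacent to the cluster, and then stays there forever.

Simulations show a sparse, branching object, but little of this picture has been proved. The best known results are Kesten's upper bounds on the radius \cite{K87,K90}, which is $O(n^{2/3})$ for a planar cluster of $n$ particles. Results showing that the cluster is not solid are scarcer. It is not known whether the infinite cluster has density zero; see \cite{El}. On cylinders over finite transitive graphs, Benjamini and Yadin \cite{BY} bounded the density by $2/3$.

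On $\Z^d$, two earlier results are closest to ours. Eberz-Wagner \cite{EW} proved that in the plane the number of holes almost surely tends to infinity. Recently, Dembo and Junge \cite{DJ} proved that for every $d\geq2$ the number of edges between the cluster and its complement grows linearly. They deduced that the cluster does not asymptotically fill any region of volume $n$. Their count includes edges leading to the unbounded component of the complement, so it does not bound the number of holes, and the vacant sites it detects may be filled later.

Much more is understood for growth models with local rules. Manin, Rold\'an and Schweinhart \cite{MRS} showed that every admissible local configuration appears many times on the boundary of the Eden model, and derived lower bounds for its Betti numbers. Their idea is to lower many disjoint empty boxes onto the cluster and to pass to memoryless clocks, under which each box has a fixed chance of filling in a prescribed way. Related results hold on other graphs \cite{HMQW} and in first-passage percolation \cite{DGLS}. Pattern theorems for equilibrium models go back to Kesten \cite{K63} and Madras \cite{Ma}.

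We carry the idea of \cite{MRS} over to DLA. The obstacle is screening: distant growth can cut off the supply of particles to a box while a pattern is half built. We must rule out that the supply fails in exactly those boxes where construction is going well. We do this by releasing the particles at Poisson times and showing that the state of the construction can then be \emph{hidden} from the rest of the process.

Informally, our results say that the topology of DLA scales with its volume. In the Eden model every hole is eventually filled, whereas DLA leaves permanent holes wherever it grows.

\section{Main results}

Fix $d\ge2$. Let $A_n$ be the DLA cluster with $n$ particles, and let $A_\infty=\bigcup_nA_n$. A \emph{hole} of a set $A\subset\Z^d$ is a finite connected component of $\Z^d\setminus A$. Write $\eta(n)$ for the number of holes of $A_n$, and $\beta_i(n)$ for the $i$th Betti number of the union of the closed unit cubes centered at the sites of $A_n$.

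\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $d$, such that with probability at least $1-Ce^{-cn}$,
\[
cn\le\eta(n)\le n
\qquad\text{and}\qquad
cn\le\beta_i(n)\le 2^{d-i}\binom di n\quad(1\le i\le d-1).
\]
In particular, these bounds almost surely hold for all large $n$.
\end{theorem}

Each hole contributes boundary edges, so this strengthens both the theorem of \cite{EW} and the boundary estimate of \cite{DJ}. The lower bounds come from a pattern theorem, Theorem~\ref{thm:pattern} below. That theorem holds in any region of space and at all times simultaneously, so it also describes the infinite cluster.

\begin{theorem}\label{thm:infinite}
There are constants $\delta,C>0$, depending only on $d$, such that almost surely:
\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\limsup_{N\to\infty}\frac{|A_\infty\cap[-N,N]^d|}{(2N+1)^d}\le1-\delta$;
\item all but finitely many $x\in A_\infty$ lie within distance $C\log|x|$ of a hole of $A_\infty$.
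\end{enumerate}
\end{theorem}

The constant in the pattern theorem is explicit enough to produce large holes.

\begin{theorem}\label{thm:large}
There is a $c=c(d)>0$ such that almost surely, for all large $n$, some hole of $A_n$ is a cube with at least $c\log n$ sites.
\end{theorem}

Finally, by hiding one particle at a time, we show that the density tends to zero with the dimension.

\begin{theorem}\label{thm:high}
There is an absolute constant $C$ such that for all $d\ge2$,
\[
\limsup_{N\to\infty}\frac{\EE|A_\infty\cap[-N,N]^d|}{(2N+1)^d}\le\frac Cd.
\]
\end{theorem}

We do not prove that the density is zero in any fixed dimension. This and other questions are discussed in Section~\ref{sec:open}.

\section{Definitions and preliminaries}

Adjacency, paths and connectedness in $\Z^d$ refer to nearest neighbors. The norm $|x|$ and all distances are those of $\ell^\infty$. The \emph{height} of a site is its last coordinate. For a finite $V\subset\Z^d$, let $\partial V$ be the set of sites outside $V$ that are adjacent to $V$, and let $\overline V=V\cup\partial V$ be the \emph{closure} of $V$.

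Let $X$ be simple random walk and $\tau_K$ its hitting time of a finite nonempty set $K$. The \emph{harmonic measure}
\[
\omega_K(y)=\lim_{|x|\to\infty}\PP_x(X_{\tau_K}=y\mid\tau_K<\infty)
\]
exists for all $d\ge2$ \cite[Theorem 2.1.3]{La}. DLA is the Markov chain with $A_1=\{0\}$ in which $A_{n+1}$ is obtained by adding to $A_n$ a site with law $\omega_{\overline{A_n}}$. This site lies in $\partial A_n$ and never in a hole. Thus holes are permanent.

\subsection{Homology}
Let $[A]\subset\R^d$ be the union of the closed unit cubes centered at the sites of $A$, so that $\beta_i(n)=\rank H_i([A_n])$. View $\R^d$ as a subset of the sphere $\mathbb S^d$. Alexander duality \cite[\S3.3]{Ha} gives
\begin{equation}\label{eq:alexander}
\beta_i(n)=\rank\widetilde H_{d-1-i}(\mathbb S^d\setminus[A_n]),\qquad1\le i\le d-1.
\end{equation}

\subsection{A Poisson clock for DLA}\label{sec:poisson}
Fix a large cube $D$ centered at the origin. A \emph{walker} is a simple random walk whose starting point has law $\omega_D$, and hence lies on the surface of $D$. Release independent walkers at the times of a Poisson process of rate one, and define $A(t)$ as follows. Initially $A(0)=\{0\}$. Each walker runs instantaneously and \emph{stops} at its first site in the closure of the current cluster. That site is added to the cluster if it is not already there. A walker that never stops has no effect.

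If $K\subset D$, the strong Markov property at $\tau_D$ shows that a walker conditioned to hit $K$ does so with law $\omega_K$. So for any given $n_0$, the first $n_0$ distinct values of $A(t)$ have the law of $A_1,\dots,A_{n_0}$, provided that $D$ is large enough. None of our estimates depends on $D$.

\subsection{Two martingale estimates}

\begin{lemma}\label{lem:mart}
Let $u>0$.
\begin{enumerate}[label=(\alph*)]
\item Let $Y$ be a counting process with continuous compensator $I$ in some filtration. Each of the events $\{Y_t\le2I_t+u\text{ for all }t\}$ and $\{Y_t\ge I_t/2-u\text{ for all }t\}$ has probability at least $1-e^{-u}$.
\item Consider a finite or infinite sequence of trials, each of which succeeds with conditional probability at least $q$ given the past. Let $s_m$ count the successes among the first $m$ trials. With probability at least $1-e^{-u}$, we have $m\le(2/q)(s_m+u)$ for every trial $m$.
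\end{enumerate}
\end{lemma}
\begin{proof}
The processes $\exp(\theta Y_t-(e^\theta-1)I_t)$ for $\theta=\pm1$, and $\exp(qm/2-s_m)$, are nonnegative supermartingales started at one. Each exceeds $e^u$ at some time with probability at most $e^{-u}$. Now use $e-1<2$ and $1-e^{-1}>1/2$.
\end{proof}

\subsection{Combinatorics of templates}
Not every connected shape can be grown by DLA, since a walker cannot pass through a narrow gap. For an integer $R\ge1$, let $B_R$ be the set of sites in $[-R,R]^{d-1}\times[0,R]$. A set $S\subset B_R$ is a \emph{template of size $R$ and length $\ell$} if its sites can be listed as $x_0=0,x_1,\dots,x_m$ so that the following holds. For each $k\ge1$ there is an \emph{access path} in $B_R$ from $Re_d$ to $x_k$, with at most $\ell$ steps, whose first site in $\overline{\{x_0,\dots,x_{k-1}\}}$ is its endpoint $x_k$. These are the shapes that walkers in a half-space can grow from a seed on its boundary.

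Let $\widehat S$ be the union of $S$ and its holes, so that $\widehat S\subset B_R$. A \emph{copy} of $S$ in $A$ is a set $g(\widehat S)$, where $g$ is an automorphism of the lattice and $A\cap g(\widehat S)=g(S)$. Since holes are permanent, so are copies. For $\Lambda\subset\Z^d$, let $K_S(A,\Lambda)$ be the largest number of pairwise disjoint copies of $S$ in $A$ that are contained in $\Lambda$.

\begin{lemma}\label{lem:upright}
Let $S\subset B_R$ contain $0$ and have no site of height greater than $R-2$. Suppose that every site of $S$ can be reached from $0$ by a path in $S$ along which the height never decreases. Then $S$ is a template of size $R$ and length $dR$.
\end{lemma}
\begin{proof}
Order $S$ by height, and within each layer by the length of the shortest such path. For $k\geq1$, the site $x_k$ is adjacent to an earlier site, and no earlier site is higher. So no site directly above $x_k$ is in the closure of the earlier sites. Neither is any site of height $R$. To reach $x_k$, move horizontally from $Re_d$ and then straight down.
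\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The upper bounds are deterministic. If $x$ is the lexicographically largest site of a hole, then $x+e_1\in A_n$, so $\eta(n)\le n$. Also, $\beta_i(n)$ is at most the number of $i$-dimensional faces in $[A_n]$, and each cube has $2^{d-i}\binom di$ of these.

The lower bounds are special cases of the following result.

\begin{theorem}\label{thm:pattern}
Let $S$ be a template of size $R$ and length $\ell$, and put $L=8R+17$. There is a constant $c>0$, satisfying
\begin{equation}\label{eq:c}
\log(1/c)\le C(d)\,(|S|+R)(\ell+R),
\end{equation}
with the following property. Let $\Lambda\subset\Z^d$, let $\Gamma$ be the set of sites within distance $L$ of both $\Lambda$ and its complement, and let $u\ge1$. With probability at least $1-4L^de^{-u}$,
\[
K_S(A_n,\Lambda)\ge c\,|A_n\cap\Lambda|-|A_n\cap\Gamma|-u\qquad\text{for all }n.
\]
\end{theorem}

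We first deduce Theorem~\ref{thm:main}. For $0\le k\le d-2$, let $S_k$ consist of the sites of $[-2,2]^{d-1}\times[0,2]$ other than those with
\[
\max(|x_1|,\dots,|x_{k+1}|)=1,\qquad x_{k+2}=\dots=x_{d-1}=0,\qquad x_d=1.
\]
The top and bottom layers of $S_k$ are full, so it is a template by Lemma~\ref{lem:upright}. The bounded part of $\R^d\setminus[S_k]$ is
\[
\Bigl((-\tfrac32,\tfrac32)^{k+1}\setminus[-\tfrac12,\tfrac12]^{k+1}\Bigr)\times(-\tfrac12,\tfrac12)^{d-2-k}\times(\tfrac12,\tfrac32),
\]
which is homotopy equivalent to $\mathbb S^k$. In any copy of $S_k$ in $A_n$, this cavity is a union of bounded components of $\R^d\setminus[A_n]$. Hence \eqref{eq:alexander} gives $\beta_{d-1-k}(n)\ge K_{S_k}(A_n,\Z^d)$. Clearly also $\eta(n)\ge K_{S_0}(A_n,\Z^d)$.

Apply Theorem~\ref{thm:pattern} to each $S_k$ with $\Lambda=\Z^d$, $\Gamma=\emptyset$ and $u=cn/2$, absorbing small $n$ into the constant $C$. This proves the probability bound in Theorem~\ref{thm:main}, and the Borel--Cantelli lemma gives the rest.

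\subsection{Proof of Theorem \ref{thm:pattern}}

The plan is as follows. We let each walker carry an empty box until the box touches the cluster, and then give it a chance to add the next piece of a copy of $S$ inside that box. An observer who is not told about these additions can still compute the flux of walkers into each box. To this observer, the number of pieces in place is a truncated Poisson variable. The total flux and the number of attempts are both of order $n$, so a positive fraction of the attempts succeed.

Put $r=2R+4$, so that $L=4r+1$. Set
\[
M=|S|+dr,\qquad\ell'=\ell+dr,\qquad p=(2d)^{-\ell'},\qquad q=(2d)^{-3dr}.
\]
The \emph{cell} with center $z$ is $Q_z=z+[-2r,2r]^d$. We begin with the instructions for building a copy.

\begin{lemma}\label{lem:script}
Suppose that $V$ is finite and $\dist(z,V)=r$. There are distinct sites $y_1,\dots,y_{M_z}\notin V$, with $1\le M_z\le M$, and paths $\gamma_1,\dots,\gamma_{M_z}$, all determined by $V\cap Q_z$, such that:
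\begin{enumerate}[label=(\roman*)]
\item $\gamma_k$ runs in $Q_z$ from $z$ to $y_k$, has at most $\ell'$ steps, and first meets the closure of $V\cup\{y_1,\dots,y_{k-1}\}$ at $y_k$;
\item the closure of $\{y_1,\dots,y_{M_z}\}$ lies in $Q_z$, within distance $r-1$ of a site of $V\cap Q_z$;
\item $V\cup\{y_1,\dots,y_{M_z}\}$ contains a copy of $S$ inside $z+[-r+2,r-2]^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose by a fixed rule a site $a\in V$ at distance $r$ from $z$. By symmetry we may take $z=0$ and $a_d=-r$. The cube $F=[-r+2,r-2]^d$ is disjoint from $\overline V$. For $i<d$, let $b_i$ be the point of $[-R-2,R+2]$ nearest to $a_i$, and let $b_d=-r+2$. Then $b+B_R$ lies in $F$ and within distance $r-2$ of $a$. Its sites have height at most $-R-2$.

Let $\gamma$ be the following path from $0$ to $a$. It goes by a shortest route to the point of height $0$ above $b$, descends through $b$ to height $-r$, and then goes by a shortest route to $a$. Up to $b$ it stays in $F$. Let $y_1$ be its first site in $\overline V$; this lies in $\partial V$. Let $y_2,y_3,\dots$ be the preceding sites of $\gamma$ in reverse order, ending with $b$. Each of these sites is adjacent to no site of $\gamma$ other than its predecessor and successor. So the initial segments of $\gamma$ satisfy (i), and they have at most $dr$ steps.

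Continue the list with $b+x_1,\dots,b+x_m$. To reach $b+x_k$, follow $\gamma$ to $b+Re_d$ and then take the translated access path. This route stays in $F$. The closure of the sites listed before $b$ meets $F$ only at $b$, which the route avoids. The part of the route above $b+B_R$ is adjacent to no site of that box except $b+Re_d$, which is not yet occupied. Hence (i) holds.

All the listed sites are within distance $r-2$ of $a$, which gives (ii). The final set meets $b+B_R$ exactly in $b+S$, which gives (iii).
\end{proof}

We call $y_1,\dots,y_{M_z}$ the \emph{script} of the cell. Fix $n_0$ and use the construction of \S\ref{sec:poisson} with $D=[-n_0-r,n_0+r]^d$. Until the cluster has $n_0$ sites, every walker starts at distance more than $r$ from it.

\subsubsection{Hiding the construction}
Fix a coset $\mathcal Z$ of $L\Z^d$. The cells with centers in $\mathcal Z$ are disjoint. Without changing the process $A(t)$, we split it into a \emph{visible} part $V=V(t)$, initially $\{0\}$, and a hidden part.

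For $z\in\mathcal Z$, call $Q_z$ \emph{ready} if $Q_z\subset\Lambda$ and $\dist(z,V)=r$. Each ready cell has a script $y^z_1,\dots,y^z_{M_z}$ and a counter $k_z\in\{0,\dots,M_z-1\}$, which starts at zero. We will maintain the identity
\begin{equation}\label{eq:split}
A=V\cup\bigcup_{Q_z\text{ ready}}\{y^z_1,\dots,y^z_{k_z}\}.
\end{equation}

Follow a walker until it first lies in $\overline V$ or within distance $r$ of $V\cap\Lambda$. If it is then at the center $z$ of a ready cell, we say that it \emph{arrives at $z$}. The probability $h_z$ of this event depends only on $V$. By Lemma~\ref{lem:script}(ii), an arriving walker has not yet met the closure of any hidden site, so it has not stopped.

Extend every path in Lemma~\ref{lem:script} to exactly $\ell'$ steps by appending steps in the direction $e_1$. A walker arriving at $z$ is \emph{obedient} if its next $\ell'$ steps, ignoring stopping, follow the extended path $\gamma_{k_z+1}$. This has conditional probability exactly $p$, whatever the counters are. By Lemma~\ref{lem:script}(i) and (ii), an obedient walker stops at $y^z_{k_z+1}$.

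There are three kinds of update.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Hidden step.} The walker is obedient at $z$ and $k_z<M_z-1$. Increase $k_z$ by one.
\item \emph{Completion.} The walker is obedient at $z$ and $k_z=M_z-1$. Add the whole script to $V$.
\item \emph{Any other walker.} It \emph{opens} every ready cell that it visits up to and including the moment it stops. Add to $V$ the hidden sites of the opened cells and the site where the walker stops, if any. Reset the counters of the opened cells to zero.
\end{enumerate}
If $Q_z$ is ready, then $V\cap Q_z$ changes only when $Q_z$ is opened or completed. Until then the cell stays ready and keeps its script, so \eqref{eq:split} is preserved. By Lemma~\ref{lem:script}(iii), a completed cell contains a copy of $S$ and is never ready again. Thus, up to the time when the cluster has $n_0$ sites, the number of completions is at most $K_S(A,\Lambda)$.

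An \emph{epoch} of a cell begins when it becomes ready, or when it is opened and remains ready. The epoch ends when the cell is next opened or completed. The \emph{age} $\alpha_z(t)$ of a ready cell is the integral of $h_z$ from the start of its current epoch to time $t$.

Our observer keeps a \emph{record} of the updates of kinds (2) and (3). An entry gives the time, the kind, the cells completed or opened together with their counters, and the site where the walker stopped, if any. Let $\mathcal G_t$ be the $\sigma$-field generated by the record up to time $t$. It determines $V$, the epochs and the ages up to that time.

\begin{lemma}\label{lem:hidden}
If $Q_z$ is ready at time $t$, then for $0\le k<M_z$,
\[
\PP(k_z(t)=k\mid\mathcal G_t)=\frac{(p\alpha_z(t))^k/k!}{\sum_{j<M_z}(p\alpha_z(t))^j/j!}.
\]
\end{lemma}
\begin{proof}
A history up to time $t$ consists of the record together with the times and cells of the hidden steps. Walkers are released at rate one in every state. So the density of a history is $e^{-t}$ times the product of the conditional probabilities of its updates.

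A hidden step at $z$ at time $s$ contributes the factor $ph_z(s)$, provided that the counter stays below $M_z$. An entry of the record contributes zero unless the counters it lists are correct. If they are, its factor depends only on $V$ and the entry. For a completion, this factor is $ph_z(s)$. For an update of kind (3), any trajectory producing the entry avoids all the unlisted ready cells until it stops. The counters of those cells therefore affect neither where it stops nor whether it is obedient.

Now fix the record, and with it the function $h_z(\cdot)$. The times $s_1<\dots<s_k$ of the hidden steps in the current epoch of $Q_z$ enter the density only through the factor $\prod_jph_z(s_j)$ and the constraint $k<M_z$. Integrating over these times gives $(p\alpha_z(t))^k/k!$.
\end{proof}

\subsubsection{Counting arrivals}
Set
\[
\eps=\frac{q}{12L^d},\qquad\kappa=\frac{p(p\eps)^M}{e\,M!}.
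\]
Write $n_\Lambda=|A(t)\cap\Lambda|$, $n_\Gamma=|A(t)\cap\Gamma|$ and $K=K_S(A(t),\Lambda)$. Each inequality below that invokes Lemma~\ref{lem:mart} holds outside an event of probability $e^{-u}$, simultaneously for all $t$ up to the time when the cluster has $n_0$ sites.

First we bound the number $E$ of epochs begun by time $t$. Regard the first visit of a walker to a ready cell, up to and including its stopping time, as a trial. The trial succeeds if the walker stops before leaving the cell. This has conditional probability at least $q$, since a path of at most $3dr$ steps inside the cell leads to the cluster. There are at most $n_\Lambda$ successes, and every opening comes from a trial. Moreover, at most $n_\Lambda$ cells have ever been ready. Lemma~\ref{lem:mart}(b) gives
\begin{equation}\label{eq:epochs}
E\le n_\Lambda+\frac2q(n_\Lambda+u)\le\frac3q(n_\Lambda+u).
\end{equation}

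Next let $Y_{\mathcal Z}$ count the arrivals by time $t$, and put
\[
J=\int_0^t\sum_{Q_z\text{ ready}}h_z(s)\,\mathbf 1\{\alpha_z(s)\ge\eps\}\,ds.
\]
The compensator of $Y_{\mathcal Z}$ in the full filtration is the same integral without the indicator. Each epoch contributes at most $\eps$ to it before reaching age $\eps$. So Lemma~\ref{lem:mart}(a) gives
\begin{equation}\label{eq:arrivals}
Y_{\mathcal Z}\le2(\eps E+J)+u.
\end{equation}

The number of completions is adapted to $(\mathcal G_t)$. By the tower property, its intensity in this filtration is
\[
\sum_{Q_z\text{ ready}}ph_z(t)\,\PP(k_z(t)=M_z-1\mid\mathcal G_t).
\]
By Lemma~\ref{lem:hidden}, the conditional probability is nondecreasing in the age, and at age $\eps$ it is at least $(p\eps)^M/(eM!)$. The compensator is therefore at least $\kappa J$. Lemma~\ref{lem:mart}(a), now in the filtration $(\mathcal G_t)$, gives
\begin{equation}\label{eq:completions}
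K\ge\kappa J/2-u.
\end{equation}
Combine \eqref{eq:epochs}--\eqref{eq:completions} and sum over the $L^d$ cosets, using the same walkers for all of them:
\begin{equation}\label{eq:upper}
\sum_{\mathcal Z}Y_{\mathcal Z}\le\frac{n_\Lambda+u}2+\frac{4L^d}\kappa(K+u)+L^du.
\end{equation}

It remains to bound this sum from below. Suppose that a walker comes within distance $r$ of $A\cap\Lambda$ no later than it stops. Let $z$ be the first site where it does so; then $\dist(z,A\cap\Lambda)=r$. There are two cases.

If $Q_z\subset\Lambda$, consider the coset containing $z$. Either $Q_z$ contains hidden sites, or $A$ and $V$ agree in $Q_z$. In both cases $Q_z$ is ready. Since $V\subset A$, the walker arrives at $z$.

If $Q_z\not\subset\Lambda$, then $z+[-r,r]^d$ lies in $\Gamma$ and meets $A$. With conditional probability at least $q$, the walker stops in this cube. By Lemma~\ref{lem:mart}(b), at most $(2/q)(n_\Gamma+u)$ walkers fall under this case.

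Every walker that stops in $\Lambda\setminus\Gamma$ falls under one of the two cases. Allowing for the seed, we get
\[
n_\Lambda\le1+n_\Gamma+\frac2q(n_\Gamma+u)+\sum_{\mathcal Z}Y_{\mathcal Z}.
\]
Insert \eqref{eq:upper}. Since $u\ge1$ and $L^d/\kappa\ge12L^d/q\ge2+2/q+L^d$, we obtain
\[
n_\Lambda\le\frac{10L^d}\kappa\,(K+n_\Gamma+u).
\]
This is the required inequality for all $n\le n_0$, with $c=\kappa/(10L^d)$. We have excluded $3L^d+1$ events, each of probability at most $e^{-u}$. This bound does not depend on $n_0$, so we may let $n_0\to\infty$.

Finally, $M\le C(d)(|S|+R)$, and each of $\log(1/p)$, $\log(1/\eps)$ and $\log M$ is at most $C(d)(\ell+R)$. This gives \eqref{eq:c} and proves Theorem~\ref{thm:pattern}.\qed

\section{Proof of Theorems \ref{thm:infinite} and \ref{thm:large}}

For Theorem~\ref{thm:infinite} we use the template $S_0$ and its constants $c$ and $L$. If $\Lambda$ is finite, we may let $n\to\infty$ in Theorem~\ref{thm:pattern}. Thus, with probability at least $1-4L^de^{-u}$,
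\begin{equation}\label{eq:local}
\#\{\text{holes of }A_\infty\text{ contained in }\Lambda\}\ge c\,|A_\infty\cap\Lambda|-|A_\infty\cap\Gamma|-u.
\end{equation}

For (a), take $\Lambda=[-N,N]^d$ and $u=N$. By the Borel--Cantelli lemma, \eqref{eq:local} almost surely holds for all large $N$. Its left side is at most $|\Lambda|-|A_\infty\cap\Lambda|$, and $|\Gamma|=O(N^{d-1})$. So the upper density is at most $1/(1+c)$.

For (b), given $x$ with $|x|\ge2$, put
\[
u=(d+2)\log|x|,\qquad\rho=\lceil2u/c\rceil,\qquad\Lambda_j=x+[-j,j]^d.
\]
Almost surely, for all but finitely many $x$, inequality \eqref{eq:local} holds for every $\Lambda_j$ with $\rho\le j\le2\rho$. Suppose that such an $x$ lies in $A_\infty$ and that $\Lambda_{2\rho}$ contains no hole.

Let $f(j)=|A_\infty\cap\Lambda_j|$. Since $A_\infty$ is infinite and connected, $f(j)\ge j$. For $\rho\le j\le2\rho$ we therefore have $u\le cf(j)/2$, and \eqref{eq:local} gives
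\[
f(j+L)-f(j-L)\ge cf(j)-u\ge\frac c2f(j-L).
\]
Iterating, we find $f(2\rho+L)\ge(1+c/2)^{\rho/(2L)}$. For large $|x|$ this exceeds the volume of $\Lambda_{2\rho+L}$, a contradiction.

For Theorem~\ref{thm:large}, let $S$ be the set of sites on the surface of $[-\rho,\rho]^{d-1}\times[0,2\rho]$. Its hole is a cube with $(2\rho-1)^d$ sites. By Lemma~\ref{lem:upright}, $S$ is a template whose size and length are $O(\rho)$, and it has $O(\rho^{d-1})$ sites. So \eqref{eq:c} gives $c\ge\exp(-C\rho^d)$.

Take $\rho=\lfloor(\log n/(2C))^{1/d}\rfloor$, $\Lambda=\Z^d$ and $u=\sqrt n/2$. Then $cn-u>0$, so $A_n$ contains a copy of $S$ with probability at least $1-O(e^{-\sqrt n/2}\log n)$. The Borel--Cantelli lemma finishes the proof.

\section{Proof of Theorem \ref{thm:high}}

Call a site \emph{free} if it lies outside the closure of the current cluster. We will show that a fixed fraction of the particles have order $d$ free neighbors when they attach. This suffices because a site can cease to be free only once.

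We may assume that $d$ is large. Let $\pi_d$ be the probability that a simple random walk started next to the origin ever hits it. This equals the return probability, which satisfies $\pi_d=\frac1{2d}+O(d^{-2})$ \cite{Mo}.

Let $\Lambda=[-N,N]^d$. Run the process of \S\ref{sec:poisson} up to a fixed time $T$, with $D\supset[-N-4,N+4]^d$, and put $m=\EE|A(T)\cap\Lambda|-1$. We show that $m\le C|\Lambda|/d$ for all large $N$, uniformly in $D$ and $T$. Letting $T$ and then $D$ grow gives the theorem. We may assume that $m\ge|\Lambda|/d$, so that terms of order $N^{d-1}$ are $o(m)$.

A walker \emph{touches} a site $y\in\Lambda\cap\partial A$ if it visits a free neighbor of $y$ before stopping. The first such neighbor is the \emph{touch site}. The touch is \emph{direct} if the next step is to $y$, which has conditional probability $1/(2d)$. The conditional probability that the walker stops at $y$ at all is at most $\pi_d$. So the expected number $\nu$ of touches is finite and satisfies
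\begin{equation}\label{eq:nu}
\nu\ge m/\pi_d\ge dm\ge|\Lambda|.
\end{equation}

Let $G$ be a property of touches that depends only on $y$, the cluster, and the path up to the touch site. Let $\nu_G$ be the expected number of touches with property $G$. Call a particle $x$ a \emph{$G$-child} if the following holds when it attaches to the cluster $A$: it has exactly one neighbor $y$ in $A$, this neighbor lies in $\Lambda$, and relative to $A\setminus\{y\}$ its walker touches $y$ at $x$ with property $G$.

\begin{lemma}\label{lem:second}
The expected number of $G$-children is at least $\nu_G^2/(8d\nu)$.
\end{lemma}
\begin{proof}
Start a \emph{round} for $y\in\Lambda$ when $y$ enters $\partial A$, and again after every touch that leaves $y$ vacant. The expected total number of rounds is at most $|\Lambda|+\nu\le2\nu$.

Condition on the past at the start of a round. Let $A^*$ be the continuation of the process in which every walker that touches $y$ is discarded. Discarded walkers do not affect $A^*$. So, by factoring the density as in Lemma~\ref{lem:hidden}, they form a Poisson process conditionally on $A^*$. Reparametrize time so that this process has rate one. Let $g(s)\in[0,1]$ be the conditional probability that a walker discarded at time $s$ has property $G$, with $g=0$ beyond the time horizon.

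The true process agrees with $A^*$ until the first discarded walker. Given $A^*$, the round therefore ends in a touch with property $G$ with probability $\phi=\int_0^\infty g(s)e^{-s}\,ds$.

If that touch is direct, then the true process agrees with $A^*\cup\{y\}$ until the second discarded walker, which stops at its touch site. Given $A^*$, the probability that this produces a $G$-child is
\[
\frac1{2d}\int_0^\infty g(s)\,se^{-s}\,ds\ \ge\ \frac1{2d}\int_0^\infty g(s)e^{-s}\int_0^sg(v)e^{-v}\,dv\,ds\ =\ \frac{\phi^2}{4d}.
\]
Different rounds produce different particles. The expected sum of $\phi$ over all rounds is $\nu_G$, so the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

We apply the lemma to two properties:
\begin{itemize}
\item[$G_1$:] the site visited just before the touch site has at least $d/4$ free neighbors;
\item[$G_2$:] the touch site has at least $d/4-2$ free neighbors.
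\end{itemize}

Consider a walker at a free site, within distance $2$ of $\Lambda$, that has fewer than $d/4$ free neighbors. It steps to a free site with probability less than $1/8$, and otherwise attaches within distance $3$ of $\Lambda$. So the expected number of such steps to free sites is at most $(m+o(m))/7$. Each step makes at most $2d$ touches. By \eqref{eq:nu}, for large $N$,
\[
\nu-\nu_{G_1}\le\tfrac27d\,(m+o(m))\le\nu/2.
\]
By Lemma~\ref{lem:second}, the expected number of $G_1$-children is at least $\nu/(32d)$.

Two distinct sites have at most two common neighbors. Hence the walker of a $G_1$-child $x$ takes its last step from a site with at least $d/4-2$ free neighbors in the true process. If $x\in\Lambda$, this walker touches $x$, and that touch either is not direct or has property $G_2$. Therefore
\[
\frac\nu{32d}\le\Bigl(\pi_d-\frac1{2d}\Bigr)\nu+\frac{\nu_{G_2}}{2d}+|\partial\Lambda|.
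\]
For large $d$, and then large $N$, this gives $\nu_{G_2}\ge\nu/32$. By Lemma~\ref{lem:second} and \eqref{eq:nu}, the expected number of $G_2$-children is at least $2^{-13}\nu/d\ge2^{-13}m$.

Adjacent sites have no common neighbors. So every $G_2$-child has at least $d/4-2$ free neighbors in the true process when it attaches. These lie within distance $2$ of $\Lambda$ and are never free again. Hence
\[
2^{-13}m\,(d/4-2)\le(2N+5)^d,
\]
which proves Theorem~\ref{thm:high}.

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} gives the order of the Betti numbers but not their asymptotics.

\begin{conj}
For $1\le i\le d-1$, the ratio $\beta_i(n)/n$ converges almost surely to a constant, and so does $\eta(n)/n$.
\end{conj}

The bound in Theorem~\ref{thm:large} comes from prescribing every particle of a wall, and is unlikely to be sharp. Does the largest hole grow like a power of $n$?

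Finally, the density of $A_\infty$ is expected to be zero in every dimension. Our lower bound on the frequency of a hole decays much faster than its volume grows, so summing over templates does not prove this. A proof seems to require control of screening between large branches.

\end{document}
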